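# Interacting bosons with the spectral density and the size of a Schwarzschild black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The operators with spectral density $\Omega(E)\sim e^{CE^2}$ found by Aurell and Majumdar have eigenstates whose radius is exponential in $E^2$. We show that interactions remove this conflict with compactness. For an explicit lattice Hamiltonian of bosons with finite-range interactions we prove that $\ln\Omega(E)=CE^2+O(E^{3/2})$ and that typical eigenstates are droplets of size proportional to $E$. The couplings can be chosen so that the entropy is that of Bekenstein and Hawking and the particles lie within the Schwarzschild radius. We also prove that such compactness requires the energy per particle to have no positive lower bound.

***Introduction:*** In units $\hbar=c=1$, a Schwarzschild black hole of energy $E$ has radius $2GE$ and entropy $4\pi GE^2$ [1,2]. If this entropy counts the levels of a Hamiltonian [3], that operator must meet two demands. Its spectral density must grow as $e^{CE^2}$, and the states being counted must fit in a region whose size is only linear in $E$.

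Aurell and Majumdar [4] met the first demand with free bosons in a potential proportional to $\sqrt{\ln r}$. One or a few particles then carry nearly all the energy, on orbits of radius $e^{CE^2/d}$ in $d$ dimensions, so the second demand fails. They left open whether interactions, as in the picture of Dvali and Gomez [5], could meet both.

Other models reproduce parts of the black hole scaling. Dvali [6] obtains an area law from critical bosons on a sphere, with the radius as an input and in a double-scaling limit. Oppenheim [7] uses spins with long-range couplings. Chu and Miao [8] postulate a Fermi system with a constant density of levels, and Firouzjahi [9] counts modes on a given black hole background. An entropy proportional to the square root of energy times volume is known to match black hole scaling [10], and we use this observation. We know of no earlier Hamiltonian with finite-range interactions for which both the spectrum and the size are derived. We give one here.

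Its ingredients are familiar: the gonihedric energy of Savvidy and Wegner [11], a gas confined in a bag [12], a coupling of Falicov–Kimball type [13], and hopping constrained as by Kob and Andersen [14]. What is new is their combination and the results proved for it.

***A model with interactions:*** Take two kinds of bosons on the cubic lattice. The heavy ones have a hard core and occupation numbers $n_x\in\{0,1\}$. The light ones have annihilation operators $b_x$. As in [4], states with any finite number of particles are counted. Let $\nabla_i$ be the forward difference along axis $i$, and define

$$
L(n)=\sum_x\sum_{i<j}(\nabla_i\nabla_j n)_x^2,\qquad W(n)=\sum_x|\hat x|_1\,(\nabla_1\nabla_2\nabla_3 n)_x^2, \tag{1}
$$

where $\hat x=x+(\frac12,\frac12,\frac12)$ and $|x|_1=\sum_i|x_i|$. The Hamiltonian is

$$
H=JL(n)+\lambda W(n)+t\sum_x\sum_{i=1,2}(\nabla_ib)^\dagger_x(\nabla_ib)_x+X+K, \tag{2}
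$$

with

$$
X=\sum_xU_x(1-n_x)\,b_x^\dagger b_x,\qquad U_x=U+\lambda|x|_1,\qquad K=\tau\sum_{\langle xy\rangle}\chi_{xy}(1-P_{xy}).
$$

Here $t,U>0$ and $J,\lambda,\tau\ge0$. The operator $P_{xy}$ exchanges $n_x$ and $n_y$ on neighbouring sites. The factor $\chi_{xy}$ is $1$ if each of $x$ and $y$ has at most three heavy neighbours outside the pair, and $0$ otherwise.

The term $JL$ is the pair-interaction version of the gonihedric model [11]. It consists of a rest energy $12J$, an attraction $8J$ between neighbours, and a repulsion $2J$ across face diagonals. The light bosons hop within horizontal planes and are attracted to heavy ones. The term $K$ lets the heavy bosons move, and $\lambda$ is the strength of a trap.

All five terms are nonnegative and have finite range. For $\tau=0$ only one- and two-body terms occur. At fixed particle numbers $H$ is a multiplication operator plus a bounded one, so it is self-adjoint.

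Put

$$
\kappa=J+\lambda,\qquad\gamma=\frac{\pi}{24t},\qquad C=\sqrt{\frac{\gamma}{(16\kappa)^3}},\qquad\ell_*=\frac{E}{16\kappa}. \tag{3}
$$

We treat two settings together.

- **Trapped:** $\lambda>0$, on all of $\mathbb Z^3$. This is one operator, independent of $E$. The trap may be arbitrarily weak.
- **Free:** $\lambda=0$ and $J>0$, so the interactions are translation invariant. To make the count finite we use a container $|x|_\infty\le R$, with $n_x=b_x=0$ outside it and no hopping through its wall. Any $R$ with $\ell_*\le R\le e^{\sqrt E}$ is allowed.

Fix a width $\Delta>10\tau$. Let $\Omega(E)$ be the number of eigenvalues of $H$ in $(E-\Delta,E]$, counted with multiplicity. Probabilities and averages refer to the equal mixture $\rho$ of these eigenstates. We prove three statements as $E\to\infty$, with error constants depending only on the couplings and $\Delta$.

**(A)** *In both settings,*

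$$
\ln\Omega(E)=CE^2+O(E^{3/2}). \tag{4}
$$

**(B)** *In the trapped setting, with probability $1-O(E^{-1/4})$, every particle of either kind lies in a single cube that contains the origin and has side $\ell_*\,(1+O(E^{-1/8}))$.*

**(C)** *In the free setting, with probability $1-O(E^{-1/4})$, the set of heavy bosons differs from some cube of side $\ell_*$ by $O(E^{-1/8})\,\ell_*^3$ sites. The mean number of light bosons on sites without a heavy boson is $O(E^{1/2})$.*

By Markov's inequality, the events in (B) and (C) also have probability tending to one in all but a vanishing fraction of the individual eigenstates.

Given $G$, choose $\kappa>\sqrt3/(32G)$ and then choose $t$ so that $C=4\pi G$. Then (A) is the Bekenstein–Hawking law. Since $\sqrt3\,\ell_*<2GE$, statement (B) places all particles within the Schwarzschild radius of the origin.

***The energy of a droplet:*** Let $A$ be the set of sites occupied by heavy bosons, and write $V=|A|=\ell^3$. We first bound the cost of $A$ in terms of $\ell$.

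Let $f$ be the indicator function of a finite nonempty subset of $\mathbb Z^2$. Just below its lowest row, $\nabla_1\nabla_2f$ equals $\nabla_1$ of that row, which has at least two nonzero entries. The same holds, up to sign, just above its highest row. Hence

$$
\sum(\nabla_1\nabla_2f)^2\ge4. \tag{5}
$$

If equality holds, $\nabla_1\nabla_2f$ vanishes between all other pairs of rows. The rows are then identical intervals, and the set is a rectangle. For any other set the sum is at least $5$.

Let $A_i$ be the projection of $A$ on axis $i$, and let $s_i=|A_i|$, so that $s_1s_2s_3\ge V$. Let $\nu$ be the number of nonempty slices of $A$, in all three orientations, that are not rectangles. Summing (5) over slices and using the inequality of arithmetic and geometric means gives

$$
L(n)\ge4(s_1+s_2+s_3)+\nu\ge12\ell. \tag{6}
$$

Next let $\prod_i[y_i^-,y_i^+]$ be the smallest box containing the unit cubes centred on $A$. On each plane $\hat x_i=y_i^\pm$, the function $\nabla_1\nabla_2\nabla_3n$ is, up to sign, the mixed difference of an outermost slice. Applying (5) to these slices gives

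$$
W(n)\ge4\sum_i\big(|y_i^-|+|y_i^+|\big)\ge4\sum_i(y_i^+-y_i^-)\ge12\ell. \tag{7}
$$

Therefore

$$
\Phi(n):=JL+\lambda W=12\kappa\ell+D(n),\qquad D(n)=J(L-12\ell)+\lambda(W-12\ell), \tag{8}
$$

and both terms of $D$ are nonnegative. They vanish for a cube of odd side centred at the origin. Such a droplet has no volume or surface energy, and its cost is proportional to its side.

We also need the number of affordable shapes. A configuration $n$ is recovered by summation from $\nabla_1\nabla_2n$, and likewise from $\nabla_1\nabla_2\nabla_3n$. Both differences take values in a fixed finite set. Suppose $\Phi\le2E$. In the free setting, the first difference has $O(E)$ nonzero entries among $O(R^3)$ positions. In the trapped setting, the second has $O(E)$ nonzero entries among $O(E^3)$ positions. In either case

$$
\ln\#\{n:\Phi(n)\le2E\}=O(E^{3/2}). \tag{9}
$$

***A Hardy–Ramanujan mechanism that leads to the right spectrum:*** The idea is as follows. Planar hopping gives the light bosons in a large droplet a constant density of low levels, $V/4\pi t$. The Hardy–Ramanujan formula [15] then suggests an entropy $2\sqrt{\gamma V\theta}$ at energy $\theta$. Paying for the droplet leaves $\theta=E-12\kappa\ell$, and differentiation gives

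$$
\max_\ell\ 2\sqrt{\gamma\ell^3(E-12\kappa\ell)}=CE^2,\qquad\text{at }\ \ell=\ell_*,\quad\theta=E/4. \tag{10}
$$

We now prove that this is an upper bound, whatever the shape.

Let $T$ be the one-particle hopping operator of the light bosons. Let $\Gamma_n$ be the second quantization of $h_n=T+\frac12U_x(1-n_x)$, and set $Y=\Phi(n)+\Gamma_n$. Then

$$
H=Y+\tfrac12X+K\ge Y. \tag{11}
$$

The half of $X$ that is set aside will control the spatial extent.

The diagonal elements of $e^{-sT}$ are at most their value on the infinite lattice,

$$
p(s)=\Big[\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{-2ts(1-\cos k)}\Big]^2=\frac{1+O(1/s)}{4\pi ts}.
$$

In both settings there is a $\beta_0$ of order $E^{1/2}$ such that $\sum_xe^{-sU_x/2}\le1$ for $s\ge\beta_0$. The Golden–Thompson inequality $\mathrm{Tr}\,e^{-(a+b)}\le\mathrm{Tr}\,e^{-a}e^{-b}$ [16] then gives $\mathrm{Tr}\,e^{-sh_n}\le(V+1)\,p(s)$ for these $s$. So for $\beta\ge\beta_0$,

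$$
\ln\mathrm{Tr}\,e^{-\beta\Gamma_n}=\sum_{j\ge1}\frac1j\,\mathrm{Tr}\,e^{-j\beta h_n}\le(V+1)\,\frac\gamma\beta\,\big(1+O(1/\beta)\big). \tag{12}
$$

Let $\mathcal N_n(\theta)$ count the eigenvalues of $\Gamma_n$ up to $\theta$. It is at most $e^{\beta\theta}\,\mathrm{Tr}\,e^{-\beta\Gamma_n}$. For $0<\theta\le2E$ choose $\beta=\beta_0+\sqrt{\gamma V/\theta}$. Then $\beta_0\theta=O(E^{3/2})$ and $\gamma V/\beta^2\le\theta$, so

$$
\ln\mathcal N_n(\theta)\le2\sqrt{\gamma V\theta}+O(E^{3/2}), \tag{13}
$$

uniformly in $n$. The case $\theta=0$ follows by monotonicity.

By (11) and the min–max principle, the spectral subspace of $H$ for $[0,E]$ has dimension at most $\sum_{n:\,\Phi\le E}\mathcal N_n(E-\Phi(n))$. Equations (8)–(10) and (13) bound this sum by $\exp[CE^2+O(E^{3/2})]$. This proves the upper bound in (A). It also shows that the trapped operator has discrete spectrum.

***The states that saturate the bound:*** Put $E'=E-ME^{1/2}$, with a constant $M$ to be fixed, and let $\beta=2CE'$. Let $Q$ be the centred cube whose side $\ell$ is the odd integer nearest to $E'/16\kappa$. The operator $T$ on $Q$, with Dirichlet conditions, has the levels

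$$
\epsilon(k)=2t(2-\cos k_1-\cos k_2),\qquad k_1,k_2\in\frac{\pi}{\ell+1}\{1,\dots,\ell\},
$$

each repeated in $\ell$ layers.

Consider an ideal Bose gas on these levels at inverse temperature $\beta$, with partition function $Z$ and mean energy $\bar\theta$. The quantities $\ln Z$, $\beta\bar\theta$ and $\beta^2\,\mathrm{Var}\,\theta$ are sums of $F(\beta\epsilon)$ over the levels, with respectively

$$
F(y)=-\ln(1-e^{-y}),\qquad\frac{y}{e^y-1},\qquad\frac{y^2}{4\sinh^2(y/2)}.
$$

Each $F$ is positive and decreasing. The sum over one layer therefore lies between the integrals of $(\ell+1)^2\pi^{-2}F(\beta\epsilon(k))$ over $[\frac\pi{\ell+1},\pi]^2$ and over $[0,\pi]^2$. These two integrals differ by at most

$$
\frac{2(\ell+1)}{\pi}\int_0^\pi F\big(\beta\epsilon(k_1,0)\big)\,dk_1=O(\ell\beta^{-1/2}).
$$

The measure $d^2k/\pi^2$ has density $1/4\pi t+O(\epsilon)$ in $\epsilon$ near zero. Since $\ell$ and $\beta$ are both of order $E$,

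$$
\sum_{\rm levels}F(\beta\epsilon)=\frac{\ell^3}{4\pi t\beta}\int_0^\infty F(y)\,dy+O(E^{3/2}). \tag{14}
$$

We delete one copy of the lowest level, which changes these sums by only $O(\ln E)$. The first two integrals of $F$ equal $\pi^2/6$, and $\gamma\ell^3/\beta=CE'^2/2+O(E)$. Thus

$$
\ln Z+\beta\bar\theta=CE'^2+O(E^{3/2}),\qquad\bar\theta=\frac{E'}4+O(E^{1/2}),\qquad\mathrm{Var}\,\theta=O(1). \tag{15}
$$

By Chebyshev's inequality, at least half of the Gibbs weight lies on occupation patterns with $\theta=\bar\theta+O(1)$. Each such pattern has weight at most $e^{-\beta\bar\theta+O(E)}/Z$, so there are at least $\exp[CE^2-O(E^{3/2})]$ of them. Each has $12\kappa\ell+\theta=E'+O(E^{1/2})$, with an error constant that is independent of $M$ for large $E$. We fix $M$ so that these energies lie below $E-\Delta-24\tau$.

The operator $H-K$ conserves every $n_x$. In the sector $A=Q$ it equals $12\kappa\ell$ plus the second quantization of $T+U_x(1-n_x)$. By min–max, the $j$th level of this one-particle operator is at most the $j$th Dirichlet level. Our patterns therefore give distinct eigenvectors of $H-K$ with energy below $E-\Delta-24\tau$ and with the lowest orbital empty.

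That orbital has energy $0<\epsilon_1=O(E^{-2})$. Add bosons to it until the total energy is within $\epsilon_1$ of $E-\Delta/2-24\tau$. The resulting eigenvectors are still orthogonal. Call their span $\mathcal V$.

It remains to restore $K$. A site on a face, an edge or a corner of $Q$ has five, four or three heavy neighbours, respectively. So $K$ acts only on the $24$ links that leave the corners, and these lead to $24$ different configurations. For $\psi\in\mathcal V$ this gives $\|(K-24\tau)\psi\|=\sqrt{24}\,\tau\|\psi\|$. Hence, for large $E$ and $\psi\ne0$,

$$
\|(H-E+\tfrac12\Delta)\psi\|\le(\epsilon_1+\sqrt{24}\,\tau)\|\psi\|<\tfrac12\Delta\|\psi\|.
$$

No nonzero vector of $\mathcal V$ can then be orthogonal to all eigenstates in the window. Thus $\Omega(E)\ge\dim\mathcal V$, which completes the proof of (A).

These states involve no high energy condensation. They excite of order $E^2$ modes with energies of order $1/E$, the scaling proposed in [5]. For $C=4\pi G$, the temperature $1/\beta$ used to construct them is asymptotically the Hawking temperature $1/8\pi GE$.

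***Spatial extent of the eigenstates:*** Choose an eigenbasis of $Y$ in which each vector has a definite configuration $n$ and a definite eigenvalue $\theta$ of $\Gamma_n$. Since $\|\rho\|=1/\Omega$, each basis vector has probability at most $1/\Omega$.

Put $E_1=E-M_1E^{1/2}$. Call a basis vector *rare* if $Y\le2E$ and $2\sqrt{\gamma V\theta}\le CE_1^2$. By (9) and (13) there are at most $\exp[CE_1^2+O(E^{3/2})]$ rare vectors, with an error constant independent of $M_1$. By (A), their total probability is below $e^{-E^{3/2}}$ for a large enough constant $M_1$.

A vector with $Y\le2E$ that is not rare has $V>0$ and satisfies

$$
Y\ge D+12\kappa\ell+\frac{C^2E_1^4}{4\gamma\ell^3}=D+E_1\,g\Big(\frac{16\kappa\ell}{E_1}\Big),\qquad g(y)=\frac{3y+y^{-3}}4. \tag{16}
$$

The function $g$ is strictly convex, with minimum $g(1)=1$ and $g''(1)=3$. In particular $Y\ge E_1$ on every vector that is not rare. Equation (11) gives $\langle Y\rangle+\frac12\langle X\rangle\le E$, and therefore

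$$
\big\langle(Y-E_1)_+\big\rangle+\tfrac12\langle X\rangle\le E-E_1+Ee^{-E^{3/2}}=O(E^{1/2}). \tag{17}
$$

By Markov's inequality, with probability $1-O(E^{-1/4})$ the vector is not rare and $Y\le E_1+E^{3/4}$. Equation (16) then forces

$$
D(n)\le E^{3/4},\qquad\ell=\ell_*\big(1+O(E^{-1/8})\big). \tag{18}
$$

This is a condition on $n$ alone, so it has at least the same probability when all occupation numbers are measured.

We use one elementary fact. If three positive numbers $r_i$ have product at least $\ell^3$ and sum at most $3\ell(1+\eta)$, with $\eta$ small, then $r_i=\ell(1+O(\sqrt\eta))$. Indeed, $z_i=r_i/\ell$ satisfies $\sum_i(z_i-1-\ln z_i)\le3\eta$.

In the trapped setting, (18) makes each inequality in (7) an equality up to $O(E^{3/4})$. The sides of the box enclosing $A$ are therefore $\ell_*(1+O(E^{-1/8}))$, and the origin lies within $O(E^{3/4})$ of this box. A light boson outside $A$ with $|x|_1>E^{3/4}$ would make $X\ge\lambda E^{3/4}$. By (17) this has probability $O(E^{-1/4})$. Enlarging the box slightly to a cube proves (B).

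In the free setting, (18) and (6) give

$$
s_i=\ell\big(1+O(E^{-1/8})\big),\qquad\nu=O(E^{3/4}),\qquad s_1s_2s_3\le(L/12)^3=V\big(1+O(E^{-1/4})\big).
$$

So $A$ fills all but a fraction $O(E^{-1/4})$ of $A_1\times A_2\times A_3$. The non-rectangular horizontal slices contain at most $\nu s_1s_2$ sites. Some rectangular slice $I_1\times I_2$ thus has at least

$$
(V-\nu s_1s_2)/s_3=s_1s_2\big(1-O(E^{-1/4})\big)
$$

sites. The intervals $I_1\subset A_1$ and $I_2\subset A_2$ therefore miss only a fraction $O(E^{-1/4})$ of those sets. Slicing along another axis gives such an interval $I_3\subset A_3$.

It follows that $A$ differs from $I_1\times I_2\times I_3$ by $O(E^{-1/4})V$ sites, and the sides of this box are $\ell_*(1+O(E^{-1/8}))$. The mean number of light bosons outside $A$ is $\langle X\rangle/U=O(E^{1/2})$, by (17). This proves (C). The droplet is self-bound: its size does not depend on the container, which may be vastly larger.

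***Considerations of fine tuning:*** The parameters in (2) are free, but the form of (2) is special. Attraction cancels the rest energy of both species inside a droplet, and the surface tension vanishes. We now show that a cancellation of the first kind is unavoidable.

Take any lattice Hamiltonian with finitely many species and arbitrary interactions. Suppose that $H\ge\mu N$ for some $\mu>0$, where $N$ is the particle number. Suppose also that, with probability at least $\frac12$ in $\rho$, all particles lie in a given region containing $q$ one-particle modes.

Since $\langle N\rangle\le E/\mu$, the probability that $N>4E/\mu$ is at most $\frac14$. So $\rho$ has weight at least $\frac14$ on the states with at most $4E/\mu$ particles in the region. These span a space of dimension at most $(q+1)^{4E/\mu}$. Using $\|\rho\|=1/\Omega$ again,

$$
\ln(q+1)\ge\frac{\mu}{4E}\,\ln\frac{\Omega(E)}4. \tag{19}
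$$

If $\ln\Omega\sim CE^2$, the region must be exponentially large in $E$. The delocalization seen in [4] thus persists, in exponential form, for every lattice interaction that keeps the energy per particle bounded away from zero. In our droplets the energy per heavy boson is of order $E^{-2}$.

***The dimension of space:*** The same Hamiltonian gives the black hole law in every dimension $d\ge3$. Take the free setting on $\mathbb Z^d$ with $\tau=0$. Sum over all pairs $i<j$ in $L$, keep the hopping in the $(1,2)$ planes, and write $V=\ell^d$.

By (5), the pair $(i,j)$ contributes to $L$ at least four times the size of the projection of $A$ on the other $d-2$ axes. The Loomis–Whitney inequality [17], applied twice, states that the geometric mean of these sizes is at least $V^{(d-2)/d}$. Hence $L\ge2d(d-1)\ell^{d-2}$, with equality for a cube.

The function to be maximized in (10) becomes $2\sqrt{\gamma\ell^d\,[E-2d(d-1)J\ell^{d-2}]}$. Its maximum is at

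$$
\ell_*=\Big[\frac{E}{4(d-1)^2J}\Big]^{1/(d-2)}.
$$

Let $\ell_*\le R\le e^{\sqrt{\ell_*}}$ and take $\beta_0$ of order $\ell_*^{1/2}$. The errors in (9) and (13) are then $O(\ell_*^{d-3/2})$.

For the lower bound take $E'=E-M\ell_*^{d-5/2}$, with the optimal side $\ell$ and energy $\theta$ for $E'$, and $\beta=\sqrt{\gamma\ell^d/\theta}$, which is of order $\ell_*$. There are $\ell^{d-2}$ layers, so the error in (14) is again $O(\ell_*^{d-3/2})$. The standard deviation of $\beta\theta$ is $O(\ell_*^{(d-1)/2})$, which is smaller. The rest of the proof of (A) is unchanged, and gives

$$
\ln\Omega(E)=2\sqrt{2(d-1)(d-2)\gamma J}\;\ell_*^{\,d-1}+O(\ell_*^{\,d-3/2}). \tag{20}
$$

The energy scales as $\ell_*^{d-2}$ and the entropy as the area $\ell_*^{d-1}$. These are the scalings of the Schwarzschild–Tangherlini black hole [18].

***Conclusion:*** A spectral density $e^{CE^2}$ is compatible with compact eigenstates in flat space. Finite-range interactions reduce the radius from the $e^{CE^2/3}$ of [4] to a multiple of $E$, which can be set below the Schwarzschild radius. The entropy comes from an ordinary Bose gas in a cavity whose size is selected by the energy, and no enlarged interior geometry is needed.

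The construction uses a lattice, planar hopping and tuned interactions, and its droplets are cubes. Without the trap, statement (C) does not exclude a small fraction of stray particles. We make no claim about gravitational dynamics, and whether a rotation-invariant continuum Hamiltonian can achieve the same remains open.

## References

[1] J. D. Bekenstein, Phys. Rev. D **7**, 2333 (1973).

[2] S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).

[3] J. D. Bekenstein and V. F. Mukhanov, Phys. Lett. B **360**, 7 (1995).

[4] E. Aurell and S. N. Majumdar, arXiv:2504.06623.

[5] G. Dvali and C. Gomez, arXiv:1112.3359.

[6] G. Dvali, arXiv:1712.02233.

[7] J. Oppenheim, arXiv:gr-qc/0212066.

[8] C.-S. Chu and R.-X. Miao, arXiv:2307.06164.

[9] H. Firouzjahi, arXiv:2610.21426.

[10] T. Banks and W. Fischler, arXiv:hep-th/0111142; A. Masoumi and S. D. Mathur, arXiv:1406.5798.

[11] G. K. Savvidy and F. J. Wegner, Nucl. Phys. B **413**, 605 (1994). For a review see D. A. Johnston, A. Lipowski and R. P. K. C. Malmini, arXiv:0709.1345.

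[12] A. Chodos, R. L. Jaffe, K. Johnson, C. B. Thorn and V. F. Weisskopf, Phys. Rev. D **9**, 3471 (1974).

[13] L. M. Falicov and J. C. Kimball, Phys. Rev. Lett. **22**, 997 (1969).

[14] W. Kob and H. C. Andersen, Phys. Rev. E **48**, 4364 (1993).

[15] G. H. Hardy and S. Ramanujan, Proc. London Math. Soc. (2) **17**, 75 (1918).

[16] S. Golden, Phys. Rev. **137**, B1127 (1965); C. J. Thompson, J. Math. Phys. **6**, 1812 (1965). For self-adjoint operators bounded below see M. B. Ruskai, Commun. Math. Phys. **26**, 280 (1972).

[17] L. H. Loomis and H. Whitney, Bull. Amer. Math. Soc. **55**, 961 (1949).

[18] F. R. Tangherlini, Nuovo Cimento **27**, 636 (1963).
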